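\RequirePackage{amsmath}
\documentclass{llncs}
\usepackage{amsfonts}
\usepackage{amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\emptyset}
\newcommand{\Sig}{\Sigma}
\newcommand{\noin}{\noindent}
\newcommand{\Vsf}{\mathbf{T}^{\le 5}}
\newcommand{\Wsf}{\mathbf{T}^{\ge 6}}

\title{Non-Existence of Most Complex Suffix-Free Languages: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider suffix-free regular languages with $n\ge 4$ left quotients.
The star and the reverse of such a language each have at most $2^{n-2}+1$ quotients, and each bound is tight.
Brzozowski and Szyku{\l}a proved that no language meets both bounds, and hence that the class has no \emph{most complex} language.
Their proof determinizes two automata and places the witnesses in two different semigroups of transformations.
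We give a shorter proof that uses neither automata nor semigroups.
If the bound for star is met, then all the non-empty quotients are quotients by suffixes of a single word.
They are therefore pairwise disjoint, and so the reverse has at most $n$ quotients.
\medskip

\noin
{\bf Keywords:}
most complex, quotient, regular language, reversal, star, state complexity, suffix-free
\end{abstract}

\section{Introduction}

We reprove, by a direct argument about quotients, the theorem of Brzozowski and Szyku{\l}a~\cite{BrSz17} that no suffix-free regular language with at least four quotients is most complex.
\smallskip

\noin{\bf Motivation}
Worst cases for operations on regular languages were first found one operation at a time.
Brzozowski~\cite{Brz13} showed that one language for each number of states, with slight variants called dialects, can serve for all the common operations.
Such a language is \emph{most complex} in its class: it meets the tight upper bounds for star, reversal, product and boolean operations, for the size of the syntactic semigroup, and for the number and complexities of atoms.
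Many classes have most complex languages; see the survey~\cite{Brz17}.
Suffix-free languages were the first known exception~\cite{BrSz17}, and proper suffix-convex languages the second~\cite{Sin18}.
\smallskip

\noin{\bf Quotient Complexity}
The \emph{quotient complexity}, or state complexity, $\kappa(L)$ is the number of distinct left quotients of $L$.
Han and Salomaa~\cite{HaSa09} showed that, over suffix-free languages with $\kappa(L)=n\ge4$, the maxima of $\kappa(L^*)$ and of $\kappa(L^R)$ are both $2^{n-2}+1$.
Cmorik and Jir\'askov\'a~\cite{CmJi12} studied these bounds over two letters.
A most complex suffix-free language would thus have to satisfy $\kappa(L^*)=\kappa(L^R)=2^{n-2}+1$.
This identification of the two bounds is the only outside fact needed for the main theorem.
\smallskip

\noin{\bf Transition Semigroups}
The proof in~\cite{BrSz17} uses a relation of \emph{collision} between states of the minimal automaton, and two semigroups of transformations, $\Vsf(n)$ and $\Wsf(n)$.
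One subset construction shows that in a witness for star every two of the $n-2$ states other than the initial and the empty state collide; so its transition semigroup lies in $\Vsf(n)$ and not in $\Wsf(n)$.
A second subset construction shows that in a witness for reversal no two states collide; so its semigroup lies in $\Wsf(n)$.
The theorem is quoted in~\cite{Brz17,BrSi16}, and we know of no other proof.

From that proof we keep the choice of star and reversal, and the observation that a witness for star must realize every subset of those $n-2$ states.
We look only at the full subset and at a word that realizes it.
This gives disjointness of the quotients, which bounds the reverse at once, so witnesses for reversal need not be analysed at all.
Counting quotients in place of constructing automata is the method of Brzozowski~\cite{Brz10}.
Sinnamon~\cite{Sin18} reasons with intersections of quotients, and with the full subset in the construction for star, in the suffix-convex case.
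\smallskip

\noin{\bf Terminology and Notation}
Let $\Sig$ be a finite non-empty alphabet, let $\eps$ be the empty word, and let $\Sig^+=\Sig^*\setminus\{\eps\}$.
If $w=uv$, then $v$ is a \emph{suffix} of $w$; it is \emph{proper} if $u\neq\eps$.
A language is \emph{suffix-free} if it contains no proper suffix of any of its words.
The \emph{quotient} of $L$ by $w$ is $w^{-1}L=\{x\in\Sig^*\mid wx\in L\}$.
We write $w^R$ for $w$ read backwards, and $L^R=\{w^R\mid w\in L\}$.
A \emph{dialect} of $L$ is obtained by choosing $\Gamma\subseteq\Sig$, taking $L\cap\Gamma^*$ as a language over $\Gamma$, and renaming its letters injectively.
In particular, $L$ is a dialect of itself.
\smallskip

\noin{\bf Contributions}
\begin{enumerate}
\item
We show that a suffix-free language meeting the bound for star has pairwise disjoint quotients, and hence a reverse of complexity at most $n$.
\item
We deduce the non-existence theorem for all $n\ge4$ and all alphabets, even if different dialects are used for the two operations.
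\item
As by-products, we obtain the inequality $(\kappa(L^*)-1)(\kappa(L^R)-1)\le(n-1)2^{n-2}$ and recover the two semigroup inclusions above.
\end{enumerate}

\section{Suffix-Free Quotients}

From now on $L$ is a suffix-free regular language with $n\ge4$ quotients, and $M$ is the set of its quotients other than $L$ and $\emp$.
The following facts are known (see~\cite{BrSz17,CmJi12,HaSa09}); we include their proof.

\begin{lemma}
\label{lem:sf}
The quotients of $L$ have these properties:
\begin{enumerate}
\item
If $v$ is a proper suffix of $w$, then $v^{-1}L\cap w^{-1}L=\emp$.
\item
$|M|=n-2$, and $w^{-1}L\in M\cup\{\emp\}$ for every $w\in\Sig^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ were in both quotients in (1), then $L$ would contain $wx$ and its proper suffix $vx$.

For (2), let $a\in\Sig$.
There are finitely many quotients, so two different powers of $a$ give the same quotient, and by (1) this quotient is empty.
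Also $L\neq\emp$, since $n>1$.
Hence $|M|=n-2$.
Finally, (1) with $v=\eps$ shows that $w^{-1}L\neq L$ for $w\in\Sig^+$.
\qed
\end{proof}

\section{Witnesses with Disjoint Quotients}

\begin{theorem}[Star, Reversal]
\label{thm:witness}
If $\kappa(L^*)\ge 2^{n-2}+1$, then
\begin{enumerate}
\item
the quotients of $L$ are pairwise disjoint;
\item
$\kappa(L^R)\le n$.
\end{enumerate}
\end{theorem}

We prove the two claims in turn.

\subsection{Star}

For $w\in\Sig^+$, let
$$X_w=\{v^{-1}L\mid w=uv,\ u\in L^*,\ v\in\Sig^+\}\setminus\{\emp\}.$$
Then $X_w\subseteq M$ by Lemma~\ref{lem:sf}~(2), and we have the standard formula (compare~\cite{Brz10})
\begin{equation}
\label{eq:star}
w^{-1}L^*=\bigcup_{K\in X_w}KL^*.
\end{equation}
Indeed, $wx\in L^*$ if and only if we can write $w=uv$ and $x=yy'$ with $u,y'\in L^*$, $v\neq\eps$ and $vy\in L$: given a factorization of $wx$ into words of $L$, take for $vy$ the factor containing the last letter of $w$.

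By hypothesis, $L^*$ has at least $2^{n-2}$ quotients by non-empty words.
By~\eqref{eq:star}, each is determined by a subset $X_w$ of $M$.
Since $M$ has only $2^{n-2}$ subsets, all of them occur; fix $w$ with $X_w=M$.
Now every non-empty quotient of $L$ equals $v^{-1}L$ for some suffix $v$ of $w$, where $v=\eps$ gives $L$ itself.
Of two distinct suffixes of $w$, one is a proper suffix of the other.
So the quotients are pairwise disjoint by Lemma~\ref{lem:sf}~(1).
\qed

\subsection{Reversal}

For $z\in\Sig^*$, let $Y_z$ be the set of quotients of $L$ that contain $z$.
Then
\begin{equation}
\label{eq:rev}
(z^R)^{-1}L^R=\{u^R\mid uz\in L\}=\{u^R\mid u^{-1}L\in Y_z\},
\end{equation}
so each quotient of $L^R$ is determined by a set $Y_z$.
By the first claim, $Y_z$ is either empty or consists of just one of the $n-1$ non-empty quotients.
Hence $\kappa(L^R)\le n$.
\qed
\medskip

Formula~\eqref{eq:rev} is the correspondence between the quotients of $L^R$ and the atoms of $L$~\cite{BrTa14}, and the last step is a familiar property of bideterministic, or zero-reversible, languages~\cite{Ang82}.

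\section{Conclusions}

The theorem of Brzozowski and Szyku{\l}a now follows.

\begin{theorem}[Non-Existence]
\label{thm:main}
No suffix-free language $L$ with $n\ge4$ quotients is most complex.
In fact, if some dialect of $L$ meets the bound $2^{n-2}+1$ for star, then no dialect of $L$ meets it for reversal.
\end{theorem}
\begin{proof}
If $L$ meets the bound for star, then $\kappa(L^R)\le n<2^{n-2}+1$ by Theorem~\ref{thm:witness}.

Dialects do not help, because passing to a dialect cannot increase $\kappa(L^*)$ or $\kappa(L^R)$.
Indeed, renaming letters preserves complexity, and intersection with $\Gamma^*$ commutes with star, with reversal, and with quotients by words over $\Gamma$.
\qed
\end{proof}

We end with two by-products, neither of which was used above.
The first shows that the two bounds cannot even be approached together.
It relies on a result of Aprile, Cevallos and Faenza~\cite{ACF18}, also proved by Indzhev and Kiefer~\cite{InKi22}: in a graph with $k$ vertices, the number of cliques times the number of independent sets is at most $(k+1)2^k$, the empty set being counted as both.
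The reduction to a graph is modelled on the one in~\cite{InKi22} for unambiguous automata.

\begin{proposition}
\label{prop:tradeoff}
Every suffix-free language $L$ with $n\ge4$ quotients satisfies
$$(\kappa(L^*)-1)(\kappa(L^R)-1)\le(n-1)2^{n-2}.$$
In particular, $\kappa(L^*)$ or $\kappa(L^R)$ is at most $1+\sqrt{(n-1)2^{n-2}}$.
\end{proposition}
\begin{proof}
Form a graph on $M$ by joining two quotients when they are disjoint.
By Lemma~\ref{lem:sf}~(1), every $X_w$ is a clique, and every $Y_z$ is either $\{L\}$ or an independent subset of $M$.
By~\eqref{eq:star} and~\eqref{eq:rev}, there are at least $\kappa(L^*)-1$ cliques and at least $\kappa(L^R)-1$ independent sets.
Apply the cited result with $k=n-2$.
\qed
\end{proof}

\begin{remark}
A word $v\in\Sig^+$ transforms the set of quotients by $K\mapsto v^{-1}K$.
Among the transformations that suffix-freeness allows, $\Vsf(n)$ consists of those that merge no two quotients except into $\emp$, and $\Wsf(n)$ consists of those that send $L$, or else every member of $M$, to $\emp$.

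Suppose $L$ meets the bound for star.
Distinct quotients are disjoint, so their images are disjoint, and can be equal only if they are empty.
Hence the transition semigroup lies in $\Vsf(n)$.

Suppose $L$ meets the bound for reversal.
Each $Y_z$ is $\{L\}$ or a subset of $M$, so by~\eqref{eq:rev} some $Y_z$ equals $M$.
For $K\in M$, the quotients $v^{-1}L$ and $v^{-1}K$ are disjoint members of $M\cup\{\emp\}$, by Lemma~\ref{lem:sf}.
They cannot both contain $z$, so one of them is empty.
Hence the transition semigroup lies in $\Wsf(n)$.
\hfill$\blacksquare$
\end{remark}

\end{document}
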